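\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Classification for the Fractional Gelfand Equation]{Classification of Solutions to\\ the Fractional Gelfand Equation on the Line}
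\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the distributional solutions of
$$\Ds u=e^u\quad\text{in }\R$$
for every $s\in(0,1)$, without assuming finite mass, symmetry or stability. For $s\ge\frac12$ there is exactly one solution up to translation and scaling. This removes the hypothesis $\int e^u<\infty$ from a theorem of Lanz and Lenzmann. For $s<\frac12$, where the mass is infinite, there is exactly one solution with $e^u\in L^{1/(2s)}_{\loc}$, up to the same symmetries. The exponent $1/(2s)$ is optimal, and without a local condition a generic supersolution is a solution which is unbounded on every interval. We also show that the smooth solution has Morse index one for $s>\frac12$ and is nondegenerate for $s<\frac12$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

This paper is concerned with the fractional Gelfand equation
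\begin{equation}\label{eq:G}
\Ds u=e^u\quad\text{in }\R,
\end{equation}
where $s\in(0,1)$ and $\Ds$ is the operator with symbol $|\xi|^{2s}$. Let $L_s$ be the Banach space $L^1(\R,(1+|x|)^{-1-2s}dx)$. A \emph{solution} of \eqref{eq:G} is a function $u\in L_s$ with $e^u\in L^1_{\loc}(\R)$ such that
$$\int_\R u\,\Ds\phi\,dx=\int_\R e^u\phi\,dx\quad\text{for all }\phi\in C_c^\infty(\R).$$
The two conditions on $u$ only serve to make these integrals meaningful. The set of solutions is invariant under
\begin{equation}\label{eq:sym}
u(x)\mapsto u(\mu(x-x_0))+2s\log\mu,\qquad x_0\in\R,\ \mu>0.
\end{equation}

Solutions of finite mass are understood. The following result is due to Lanz and Lenzmann \cite[Theorems 1.1--1.3]{LL} for $s>\frac12$. For $s=\frac12$ it is older, with $Q_{1/2}(x)=-\log(1+x^2/4)$; see \cite{DMR} for this formulation, and also \cite{LZ}.

\begin{thmA}
Let $s\in[\frac12,1)$. Up to \eqref{eq:sym}, equation \eqref{eq:G} has exactly one solution $Q_s$ with $e^{Q_s}\in L^1(\R)$. It is smooth, and it can be normalized to be even and strictly decreasing in $|x|$, with $Q_s(0)=0$.
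\end{thmA}

For $s>\frac12$, finiteness of the mass was derived in \cite[Proposition 1.1]{LL} under the assumption that $u$ is stable outside a compact set. For $s<\frac12$ the equation is supercritical. In that regime there are nonexistence theorems for stable and finite Morse index solutions \cite{DN,HY}, but we know of no earlier classification.

\subsection{Classification for All $s\in(0,1)$}
Our main result removes both the mass condition and the restriction on $s$ from Theorem A. Put
$$p_*:=\max\Big\{1,\frac1{2s}\Big\}.$$

\begin{thm}[Classification]\label{thm:main}
Let $s\in(0,1)$. Equation \eqref{eq:G} has a smooth solution $Q_s$ which is even and strictly decreasing in $|x|$, with $Q_s(0)=0$. Every solution $u$ with $e^u\in L^{p_*}_{\loc}(\R)$ has the form
$$u(x)=Q_s(\mu(x-x_0))+2s\log\mu\qquad\text{with }x_0\in\R,\ \mu>0.$$
If $s<\frac12$, then $Q_s(x)=-2s\log|x|+O(1)$ as $|x|\to\infty$.
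\end{thm}

\begin{remarks*}
1) For $s\ge\frac12$ we have $p_*=1$, so the theorem covers \emph{all} solutions. In particular, there are no solutions of infinite mass.

2) For $s<\frac12$ the theorem covers all solutions that are locally bounded from above. Apart from $u\in L_s$, nothing is assumed at infinity, not even that $u$ is bounded from above.

3) For $s=\frac12$, the harmonic extension of $u$ is $\log|\Phi'|$ for a holomorphic map $\Phi$ that sends $\R$ into a circle. This case is therefore close to Dyakonov's theorem \cite{Dy} that an inner function with outer derivative is a M\"obius map. We regard $s\ne\frac12$ as the new content.
\end{remarks*}

\subsection{Singular Solutions for $s<\frac12$}
The exponent $p_*$ cannot be lowered. Indeed, for $s<\frac12$ there is the well-known singular solution (see \cite{Ro,HY})
$$u_*(x)=-2s\log|x|+\log\frac{4^s\sqrt\pi\,\Gamma(1+s)}{\Gamma(\frac12-s)},$$
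and $e^{u_*}\in L^p_{\loc}$ for all $p<p_*$. One might hope that $Q_s$ and $u_*$ are the only solutions up to \eqref{eq:sym}. This is false. Consider the set of supersolutions
$$\Sup:=\{u\in L_s:\ e^u\in L^1_{\loc}(\R),\ \Ds u\ge e^u\text{ in the sense of distributions}\}.$$
It contains $Q_s-c$ for all $c\ge0$, and it is closed in $L_s$ by Fatou's lemma.

\begin{thm}[Generic Singular Solutions]\label{thm:wild}
Let $s\in(0,\frac12)$. The solutions of \eqref{eq:G} whose essential supremum is $+\infty$ on every open interval form a dense $G_\delta$ subset of $\Sup$.
\end{thm}

\subsection{Morse Index and Nondegeneracy}
Let $\LL=\Ds-e^{Q_s}$. Its Morse index is the maximal dimension of a subspace of $C_c^\infty(\R)$ on which $\langle\phi,\LL\phi\rangle$ is negative definite. For $s>\frac12$ it is shown in \cite{LL} that $\LL$ is nondegenerate and has finite Morse index. We add the following.

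\begin{thm}[Linearized Operator]\label{thm:lin}
\emph{(i)} If $s\in(\frac12,1)$, then the Morse index of $\LL$ equals one.

\emph{(ii)} If $s\in(0,\frac12)$, then the kernel of $\LL$ in $L^\infty(\R)$ is spanned by $Q_s'$ and $xQ_s'+2s$.
\end{thm}

\section{Strategy of Proofs and Outlook}

Write $\rho=e^u$. At the outset we only know that $\int_{-R}^R\rho=o(R)$. This allows infinitely many bumps of arbitrary heights, so the methods of \cite{LL} cannot be started.

\subsection{The Hamiltonian Function}
We work with the partial Hamiltonian $\Psi(x,t)$ of the extension problem. It was introduced by Cabr\'e and Sol\`a-Morales \cite{CSM} and by Cabr\'e and Sire \cite{CSi}, who applied the maximum principle to it to prove Modica-type estimates for layer solutions. We use that it solves the closed equation
$$t\Delta\Psi=(1-2s)|\nabla\Psi|$$
in the half-plane. This equation is M\"obius invariant and has explicit barriers. The growth allowed by the resulting Phragm\'en--Lindel\"of principle is exactly what $u\in L_s$ provides. We obtain $\Psi\ge0$, and then compare $\Psi$ with the Poisson extension of $\rho$ of order $1-s$. For $s\ge\frac12$ the comparison shows that $e^{-u/2}$ is \emph{convex}, so the mass is finite.

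\subsection{The Supercritical Range}
For $s<\frac12$ the comparison goes the other way. It gives a Morrey bound and the identity
\begin{equation}\label{eq:stress}
\rho(z)=d_s\iint_{x<z<y}\frac{\rho(x)\rho(y)}{(y-x)^{2-2s}}\,dx\,dy
\end{equation}
with a constant $d_s>0$. For steady states of finite mass, identities of this kind appear in \cite{CCH}, where they are combined with Jensen's inequality; we borrow that idea for Theorem \ref{thm:lin}(i). We prove symmetry by an infinitesimal form of the continuous Steiner symmetrization argument of \cite{CHVY}, with \eqref{eq:stress} controlling the infinite tails. Existence follows from a fixed point problem with prescribed $u(0)$, as in \cite{LL}. For uniqueness we use the Laplace transform argument of \cite{LL}, which builds on \cite{AL,FLS}, and apply it directly to the difference of two solutions.

Theorem \ref{thm:wild} uses a Baire category scheme familiar from convex integration, as in \cite{DS}, with thin spikes in place of oscillations. For power nonlinearities, weak solutions with large singular sets go back to \cite{Pa}.

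\subsection{Outlook}
Between Theorems \ref{thm:main} and \ref{thm:wild} lies the class of stationary weak solutions, studied in \cite{YZ} for the half-Laplacian in the plane. We do not decide whether $Q_s$ and $u_*$ exhaust this class on the line.

\section{Preliminaries}

Constants $C,c>0$ may depend on $s$ and on the functions under consideration, unless we say otherwise.

\subsection{Regularity and Test Functions}
The fundamental solution of $\Ds$ is $G(x)=c_s|x|^{2s-1}$ for $s\ne\frac12$, and $G(x)=-\frac1\pi\log|x|$ for $s=\frac12$. In all cases
$$G'(x)=-d_s\,\mathrm{sgn}(x)|x|^{2s-2}\quad\text{for $x\neq0$, with }d_s>0.$$
We use two standard facts about functions $v\in L_s$.
\begin{itemize}
\item[(F1)] If $\Ds v$ is locally bounded, respectively locally $C^\gamma$, on an open interval, then $v$ is locally $C^\beta$ there for all $\beta<2s$, respectively all $\beta<2s+\gamma$. The corresponding interior estimates hold \cite{Si,RS}.
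\item[(F2)] If $\Ds v=0$ in $\R$, then $v$ is affine, and hence constant if $s\le\frac12$ \cite{Fa}.
\end{itemize}

\begin{lem}\label{lem:reg}
Every solution of \eqref{eq:G} with $e^u\in L^{p_*}_{\loc}$ is smooth.
\end{lem}

\begin{proof}
Let $I$ be a bounded open interval and $f=\one_Ie^u$. By (F1), $u-G*f$ is smooth in $I$. If $s>\frac12$, then $G*f$ is continuous.

If $s\le\frac12$, then $e^{G*f}\in L^q(I)$ for every finite $q$. For $s<\frac12$ this follows from the exponential estimate for Riesz potentials of $L^{1/(2s)}$ functions, namely $\exp(c|G*f|^{1/(1-2s)})\in L^1(I)$; see \cite[Lemma 7.13]{GT}. For $s=\frac12$ we argue as in \cite{BM}. Write $f=f_1+f_2$ with $f_1$ bounded, $f_2\ge0$ and $0<m:=\|f_2\|_{L^1}<\pi/q$, both supported in $\overline I$. Jensen's inequality gives $e^{qG*f_2}\le m^{-1}|\cdot|^{-qm/\pi}*f_2\in L^1(I)$. Since $I$ was arbitrary, $e^u\in L^q_{\loc}$ for all finite $q$, and so $G*f$ is locally bounded by H\"older's inequality.

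Thus $u$ is locally bounded in all cases, and we conclude by iterating (F1).
\end{proof}

\begin{lem}\label{lem:test}
Let $u\in L_s$ and suppose that $\mu=\Ds u$ is a nonnegative measure. Let $\phi\ge0$ be smooth with $|\phi^{(k)}(x)|\le C(1+|x|)^{-\beta-k}$ for $k=0,1,2$ and some $\beta>1$. Then $|\Ds\phi|\le C(1+|x|)^{-1-2s}$ and $\int u\,\Ds\phi\,dx=\int\phi\,d\mu$.
\end{lem}

\begin{proof}
A dyadic partition of unity gives $\phi=\sum_{j\ge0}\phi_j$ with $\phi_j=2^{-j\beta}\psi_j(2^{-j}\,\cdot)$, where the $\psi_j\ge0$ are smooth, supported in $[-2,2]$ and bounded in $C^2$. By scaling, $|\Ds\phi_j(x)|\le C2^{j(1-\beta)}(2^j+|x|)^{-1-2s}$. Now test with $\phi_j$ and sum over $j$.
\end{proof}

\subsection{The Extension and Its Conjugate}
Let $a=1-2s\in(-1,1)$ and $\HH=\{(x,t):t>0\}$. The Poisson kernel of \cite{CS} is
$$P^s_t(x)=A_s\,t^{2s}(x^2+t^2)^{-s-\frac12},\qquad\int_\R P^s_t\,dx=1.$$
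Its Fourier transform is $\frac{2^{1-s}}{\Gamma(s)}r^sK_s(r)$ with $r=t|\xi|$. From $(r^sK_s)'=-r^sK_{1-s}$ we get
\begin{equation}\label{eq:PP}
-\kappa t^a\partial_tP^s_t=\Ds P^{1-s}_t,\qquad\kappa=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)}.
\end{equation}
We also recall from \cite{CS} that
\begin{equation}\label{eq:PG}
(P^s_t*G)(x)=c_s(x^2+t^2)^{s-\frac12}\qquad\text{for }s<\tfrac12.
\end{equation}

Let $u$ be a smooth solution of \eqref{eq:G}, $\rho=e^u$ and $U=P^s_t*u$. Then $t\Delta U=-aU_t$ in $\HH$. By \eqref{eq:PP} and Lemma \ref{lem:test} with $\beta=3-2s$,
\begin{equation}\label{eq:W}
W:=-\kappa t^aU_t=P^{1-s}_t*\rho>0.
\end{equation}
In particular $\rho\in L_{1-s}$, and we have
\begin{equation}\label{eq:CR}
W_t=\kappa t^aU_{xx},\qquad W_x=-\kappa t^aU_{xt},\qquad t\Delta W=aW_t.
\end{equation}
Since $u$ and $\rho$ are smooth, $\partial_x^kU$ and $\partial_x^kW$ extend continuously to $t=0$ for every $k\ge0$, with boundary values $u^{(k)}$ and $\rho^{(k)}$.

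Put $\omega(R)=\int|u(y)|(R+|y|)^{-1-2s}dy$, which tends to $0$ as $R\to\infty$. Let $|x|\le R$ and $0<t\le R$. Then $t+|x-y|\ge\frac t{2R}(R+|y|)$. Together with $|\nabla_{x,t}P^s_t|\le Ct^{-1}P^s_t$, this gives
\begin{equation}\label{eq:growth}
|\nabla U(x,t)|\le Ct^{-2}R^{1+2s}\omega(R),\qquad W(x,t)\le C\omega(R)(R/t)^{1+2s}.
\end{equation}
In view of \eqref{eq:W}, it follows that
\begin{equation}\label{eq:oR}
\int_{-R}^R\rho\,dx\le CR\,W(0,R)=o(R)\qquad\text{as }R\to\infty.
\end{equation}

\section{The Hamiltonian Function and Finiteness of the Mass}

\subsection{Comparison Estimates}
For a smooth solution $u$ we define
\begin{equation}\label{eq:Psi}
\Psi(x,t):=\rho(x)+\frac\kappa2\int_0^t\tau^a\big(U_x^2-U_t^2\big)(x,\tau)\,d\tau.
\end{equation}
Since $\kappa^2\tau^aU_t^2=\tau^{-a}W^2$ and $|a|<1$, the function $\Psi$ is continuous on $\overline\HH$, and we may differentiate in $x$ under the integral.

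\begin{lem}\label{lem:Psi}
The function $\Psi$ is smooth in $\HH$ and satisfies
\begin{equation}\label{eq:PDE}
t\Delta\Psi=a|\nabla\Psi|,\qquad|\nabla\Psi|=\frac\kappa2t^a|\nabla U|^2.
\end{equation}
Moreover, $|\Psi(x,t)|\le\eps(R)R^{2s}(R/t)^4$ for $R\ge1$, $|x|\le R$ and $0<t\le R$, where $\eps(R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:CR} and $\rho'=\rho u'$,
$$\Psi_x=\rho'+\int_0^t(U_xW_t+U_{xt}W)\,d\tau=WU_x.$$
Thus $\nabla\Psi=\frac\kappa2t^a(-2U_xU_t,\ U_x^2-U_t^2)$, which gives smoothness and the formula for $|\nabla\Psi|$. Differentiating again and using $t\Delta U=-aU_t$, we find
$$\Delta\Psi=-\kappa t^aU_t\Delta U+\frac{a\kappa}2t^{a-1}(U_x^2-U_t^2)=\frac{a\kappa}2t^{a-1}|\nabla U|^2.$$
By \eqref{eq:growth} we have $|\nabla\Psi(x,t)|\le Ct^{-3-2s}R^{2+4s}\omega(R)^2$ in the stated region. In particular $|\Psi_t(0,t)|\le Ct^{2s-1}\omega(t)^2$, so $\Psi(0,R)=o(R^{2s})$. Integration along the segments from $(0,R)$ to $(x,R)$ and then to $(x,t)$ yields
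$$|\Psi(x,t)|\le|\Psi(0,R)|+C\omega(R)^2R^{2s}(R/t)^{2+2s}.$$
This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:comp}
If $s\le\frac12$, then $0\le\Psi\le W$ in $\HH$. If $s\ge\frac12$, then $W\le\Psi$ in $\HH$.
\end{prop}

\begin{proof}
We use the Phragm\'en--Lindel\"of principle of Lemma \ref{lem:PL} in the appendix. Since $1-a=2s$ and $\Psi(\cdot,0)=\rho>0$, Lemma \ref{lem:Psi} shows that it applies to $-\Psi$ with $b=a$. Hence $\Psi\ge0$ for every $s\in(0,1)$.

The function $f=\Psi-W$ vanishes at $t=0$. By \eqref{eq:CR} and \eqref{eq:PDE},
$$t\Delta f-af_t=a(|\nabla\Psi|-\Psi_t),$$
and the bracket is nonnegative. If $a\ge0$, then $t\Delta f+a|\nabla f|\ge0$ and $f\le\Psi$. So Lemma \ref{lem:PL} with $b=a$ gives $f\le0$. If $a\le0$, then $t\Delta(-f)+|a||\nabla f|\ge0$, and $-f\le W$ because $\Psi\ge0$. By \eqref{eq:growth}, Lemma \ref{lem:PL} applies to $-f$ with $b=|a|$ and gives $f\ge0$.
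\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $s\ge\frac12$}
Let $u$ be any solution. It is smooth by Lemma \ref{lem:reg}. By Proposition \ref{prop:comp} and \eqref{eq:CR},
$$0\le\Psi(x,t)-W(x,t)\le\kappa\int_0^t\tau^a\Big(\frac12U_x^2-U_{xx}\Big)(x,\tau)\,d\tau.$$
Dividing by $t^{1+a}$ and letting $t\to0$, we obtain $u''\le\frac12(u')^2$. This says that $e^{-u/2}$ is convex. By \eqref{eq:oR}, $e^{-u/2}$ is unbounded on both half-lines. Convexity then gives $e^{-u/2}\ge c|x|$ for large $|x|$. Hence $e^u\in L^1(\R)$, and Theorem A completes the proof. \qed

\section{Symmetry, Existence, and Uniqueness for $s<\frac12$}\label{sec:super}

Throughout this section $s\in(0,\frac12)$. Thus $a>0$, $G>0$ and $d_s=(1-2s)c_s$.

\subsection{Integral Identities}
Let $\MM$ be the set of continuous functions $f$ with $\int_{-R}^R|f|=O(R^{1-2s})$ as $R\to\infty$. For $f\in\MM$ define
\begin{equation}\label{eq:defs}
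\GG f(x)=\int_\R\big(G(x-y)-G(y)\big)f(y)\,dy,\qquad
\sigma[f](z)=d_s\iint_{x<z<y}\frac{f(x)f(y)}{(y-x)^{2-2s}}\,dx\,dy.
\end{equation}

\begin{lem}\label{lem:pot}
Let $f\in\MM$. Both integrals converge absolutely, the function $v=\GG f$ is continuous and lies in $L_s$, and $\Ds v=f$. For $R\ge2$ and $|x|\le R$,
\begin{equation}\label{eq:log}
\Big|v(x)-\int_{-2R}^{2R}G(x-y)f(y)\,dy\Big|\le C\log R.
\end{equation}
If $f$ is smooth, then so is $v$, and
\begin{equation}\label{eq:force}
v'(x)=d_s\int_0^\infty\frac{f(x+r)-f(x-r)}{r^{2-2s}}\,dr,\qquad\sigma[f]'=fv'.
\end{equation}
\end{lem}

\begin{proof}
Summation over dyadic shells gives
$$\int_{|y|\le2R}G|f|\,dy\le C\log R,\qquad\int_{|y|\ge2R}|y|^{2s-2}|f|\,dy\le C/R.$$
Since $|G(x-y)-G(y)|\le CR|y|^{2s-2}$ for $|x|\le R\le|y|/2$, we obtain \eqref{eq:log}, the continuity of $v$, and
$$\int_{-R}^R\int_\R|G(x-y)-G(y)||f(y)|\,dy\,dx\le CR\log R.$$
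So $v\in L_s$. Fubini's theorem gives $\Ds v=f$, because $\int\Ds\phi=0$ for test functions $\phi$. In $\sigma[f](z)$ the kernel is integrable near the corner $(z,z)$, and the region where $y-x\sim2^j$ contributes $O(2^{-2sj})$ for large $j$.

For $f\in C_c^\infty$, the first formula in \eqref{eq:force} follows from $v'=G*f'$ by an integration by parts. The second follows by differentiating
$$\sigma[f](z)=d_s\int_0^\infty r^{2s-2}\int_{z-r}^zf(x)f(x+r)\,dx\,dr.$$
For general smooth $f\in\MM$ we truncate $f$. By the bounds above, dominated convergence applies to the integrated forms of both formulas. Smoothness of $v$ follows from (F1).
\end{proof}

\begin{prop}\label{prop:stress}
Let $u$ be a smooth solution and $\rho=e^u$. Then
\begin{equation}\label{eq:Morrey}
\int_{z-r}^{z+r}\rho\,dx\le Cr^{1-2s}\qquad\text{for all }z\in\R,\ r>0.
\end{equation}
Moreover, $u=u(0)+\GG\rho$ and $\rho=\sigma[\rho]$.
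\end{prop}

\begin{proof}
\textbf{Step 1.} By \eqref{eq:PDE} we have $\Delta\Psi\ge\frac a{2\kappa}t^{-1-a}W^2$. On the disc with center $(z,r)$ and radius $r/2$, formula \eqref{eq:W} shows that $W$ is comparable to $W(z,r)$. We integrate the inequality against a standard cutoff function on this disc, integrate by parts twice, and use $0\le\Psi\le W$. This gives $r^{2s}W(z,r)^2\le CW(z,r)$, that is,
\begin{equation}\label{eq:Wdecay}
W(z,r)\le Cr^{-2s}.
\end{equation}
By \eqref{eq:W} this implies \eqref{eq:Morrey}. So $\rho\in\MM$, and $u=u(0)+\GG\rho$ by Lemma \ref{lem:pot} and (F2).

\step{Step 2} From this representation and \eqref{eq:PG} we get
$$\nabla U(z,t)=-d_s\int_\R(z-y,\,t)\big((z-y)^2+t^2\big)^{s-\frac32}\rho(y)\,dy.$$
Comparison with \eqref{eq:W} shows that $\kappa d_s=A_{1-s}$. For fixed $z$, the integral of the absolute value of the integrand is at most $C\min\{t^{2s-1},t^{-1}\}$, by \eqref{eq:Morrey} and the local boundedness of $\rho$. The square of this bound is integrable against $t^a\,dt$, which justifies the use of Fubini's theorem below.

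By \eqref{eq:Wdecay} and $0\le\Psi\le W$, we have $\Psi(z,t)\to0$ as $t\to\infty$. Hence
$$\rho(z)=\frac\kappa2\int_0^\infty t^a(U_t^2-U_x^2)(z,t)\,dt=\frac{\kappa d_s^2}2\iint_{\R^2} J(z-x,z-y)\rho(x)\rho(y)\,dx\,dy,$$
where
$$J(p,q)=\int_0^\infty t^{1-2s}(t^2-pq)\big[(p^2+t^2)(q^2+t^2)\big]^{s-\frac32}dt.$$
Put $\zeta(t)=t+pq/t$. Then $(p^2+t^2)(q^2+t^2)=t^2(\zeta^2+(p-q)^2)$, so the integrand equals $(\zeta^2+(p-q)^2)^{s-3/2}\zeta'(t)$. If $pq>0$, then $\zeta\to+\infty$ at both ends of $(0,\infty)$, and $J=0$. If $pq<0$, then $\zeta$ runs from $-\infty$ to $+\infty$, and $J=|p-q|^{2s-2}/A_{1-s}$. This proves $\rho=\sigma[\rho]$.
\end{proof}

\subsection{Symmetry}

\begin{prop}\label{prop:sym}
Every smooth solution $u$ is even about some point $x_0$. Moreover, $u'(x)<0$ for $x>x_0$, and $e^{u(x)}\le C(1+|x|)^{-2s}$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Consider the pairs $(h,I)$, where $h>0$ and $I$ is a connected component of $\{\rho>h\}$. By \eqref{eq:Morrey}, $|I|\le Ch^{-1/(2s)}$. Let $\nu$ be the measure on these pairs given by Lebesgue measure in $h$ and counting measure in $I$. (To see that it is well defined and $\sigma$-finite, label each $I$ by its first point in a fixed enumeration of $\mathbb Q$.) Then
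\begin{equation}\label{eq:cake}
\rho(x)=\int\one_I(x)\,d\nu\qquad\text{for all }x\in\R.
\end{equation}
For an interval $I=(p,q)$ with midpoint $c_I$, put
$$F(I,f)=\int_\R\big(G(p-y)-G(q-y)\big)f(y)\,dy,\qquad F(I,J)=F(I,\one_J).$$
If $I$ is a component of $\{\rho>h\}$, then
\begin{equation}\label{eq:balance}
F(I,\rho)=u(p)-u(q)=0.
\end{equation}
Let $g$ be the odd primitive of $G$. For $J=(p',q')$ we have
$$F(I,J)=g(p-p')-g(p-q')-g(q-p')+g(q-q').$$
So $F(I,J)=-F(J,I)$, and $F$ is bounded when $I$ and $J$ stay in a bounded set. The function $G*\one_J$ is even about $c_J$ and strictly decreasing in the distance from $c_J$. Therefore
\begin{equation}\label{eq:sign}
F(I,J)>0\qquad\text{if }c_I>c_J.
\end{equation}

\step{Step 2} For small $\eps>0$ let $I_\eps=(l,r)$ be the component of $\{\rho>\eps\}$ that contains $0$. These intervals increase to $\R$ as $\eps\downarrow0$. Let $\nu_\eps$ be the restriction of $\nu$ to the pairs with $h>\eps$ and $I\subset I_\eps$. By the coarea formula, its total mass is at most $\int_{I_\eps}|\rho'|<\infty$. We have
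\begin{equation}\label{eq:split}
\rho=\int\one_J\,d\nu_\eps+f_\eps,\qquad f_\eps=\eps\one_{I_\eps}+\rho\one_{\R\setminus I_\eps}.
\end{equation}
We claim that
\begin{equation}\label{eq:err}
\int|F(I,f_\eps)|\,d\nu_\eps\to0\qquad\text{as }\eps\to0.
\end{equation}
Differentiating the potential of $f_\eps$ inside $I_\eps$, we see that $|F(I,f_\eps)|\le\int_IE\,dx$, where
$$E(x)=\eps\big(G(x-l)+G(x-r)\big)+d_s\int_{\R\setminus I_\eps}|x-y|^{2s-2}\rho(y)\,dy.$$
So the integral in \eqref{eq:err} is at most $\int_{I_\eps}\rho E\,dx$. By Proposition \ref{prop:stress}, the last term of $E$ contributes at most
$$\sigma[\rho](l)+\sigma[\rho](r)=\rho(l)+\rho(r)=2\eps.$$
For the first term we apply \eqref{eq:log} at the points $l$ and $r$, with $R=C\eps^{-1/(2s)}$. At these points $\GG\rho=\log\eps-u(0)<0$. Hence this term contributes at most $C\eps\log(1/\eps)$, and \eqref{eq:err} follows.

\step{Step 3} Fix $\lambda\in\R$. We insert \eqref{eq:split} into \eqref{eq:balance} and integrate over $\{c_I>\lambda\}$ with respect to $\nu_\eps$. The terms with $c_I,c_J>\lambda$ cancel by antisymmetry, which leaves
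$$\int_{c_I>\lambda}\int_{c_J\le\lambda}F(I,J)\,d\nu_\eps\,d\nu_\eps=-\int_{c_I>\lambda}F(I,f_\eps)\,d\nu_\eps.$$
Let $\eps\to0$. By \eqref{eq:sign}, \eqref{eq:err} and monotone convergence, one of the sets $\{c_I>\lambda\}$ and $\{c_I\le\lambda\}$ is $\nu$-null. As $\lambda$ was arbitrary, $c_I$ equals a constant $x_0$ almost everywhere. By \eqref{eq:cake}, $\rho$ is even about $x_0$ and nonincreasing in $|x-x_0|$. Together with \eqref{eq:Morrey}, this gives the pointwise bound.

Finally, let $x>x_0$. Then $\rho(x+\tau)\le\rho(x-\tau)$ for all $\tau>0$. Equality cannot hold for all $\tau$, since $\rho$ would then be periodic. Thus $u'(x)<0$ by \eqref{eq:force}.
\end{proof}

\subsection{A Uniqueness Lemma}
The following is an adaptation of the argument in \cite[Section 6]{LL}.

\begin{lem}\label{lem:uniq}
Let $V$ and $w$ be smooth and even, with $V\ge0$ and $V'\le0$ on $(0,\infty)$. Suppose that $f=Vw$ satisfies $|f|\le C(1+|x|)^{-2s}$ and that $w=\GG f$. Then $w\equiv0$.
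\end{lem}

\begin{proof}
Since $w(0)=0$, formula \eqref{eq:force} gives
$$\sigma[f](R)-\sigma[f](0)=\int_0^RVww'\,dx=\frac12V(R)w(R)^2-\frac12\int_0^RV'w^2\,dx\ge0.$$
The integral defining $\sigma[\,|\cdot|^{-2s}](1)$ is finite, as in Lemma \ref{lem:pot}. By scaling, $|\sigma[f](R)|\le CR^{-2s}$. Letting $R\to\infty$, we find $\sigma[f](0)\le0$. On the other hand, $f$ is even, so
$$\sigma[f](0)=d_s\int_0^\infty\!\!\int_0^\infty\frac{f(x)f(y)}{(x+y)^{2-2s}}\,dx\,dy
=\frac{d_s}{\Gamma(2-2s)}\int_0^\infty\tau^{1-2s}\Big(\int_0^\infty e^{-\tau x}f(x)\,dx\Big)^2d\tau.$$
Thus the Laplace transform of $f$ vanishes. Hence $f\equiv0$ and $w=\GG f\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $s<\frac12$}\

\step{Existence} Fix an even $K\in C_c^\infty((-2,2))$ which is nonincreasing in $|x|$ and equals $1$ on $[-1,1]$. Put $K_L=K(\cdot/L)$. Let $X_L\subset C([-2L,2L])$ be the closed convex set of even functions $v$ that are nonincreasing in $|x|$ and satisfy $v(0)=0$. Convolution with $G$ preserves symmetric-decreasing functions, so $Tv=\GG(K_Le^v)$ defines a continuous map $T:X_L\to X_L$. Since $0\le K_Le^v\le1$,
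\begin{equation}\label{eq:Holder}
|Tv(x)-Tv(x')|\le\int_\R|G(x-y)-G(x'-y)|\,dy=C(s)|x-x'|^{2s}.
\end{equation}
Hence $T$ has relatively compact range, and Schauder's theorem gives a fixed point $u_L$. We put $\rho_L=K_Le^{u_L}$ and extend $u_L$ to $\R$ as $\GG\rho_L$. By (F1), both functions are smooth.

The even function $\rho_L-\sigma[\rho_L]$ vanishes for $x\ge2L$. By \eqref{eq:force}, its derivative is $K_L'e^{u_L}\le0$ for $x>0$. So $\sigma[\rho_L]\le\rho_L$. Integrating this over $(-R,R)$ and writing $M=\int_{-R}^R\rho_L$, we get
$$M\ge d_s\iint_{-R<x<y<R}(y-x)^{2s-1}\rho_L(x)\rho_L(y)\,dx\,dy\ge\frac{d_s}2(2R)^{2s-1}M^2.$$
By monotonicity, $\rho_L\le C(s)(1+|x|)^{-2s}$ for all $L$. By \eqref{eq:Holder}, $u_L$ converges locally uniformly to some $u$ along a sequence $L\to\infty$. Dominated convergence gives $u=\GG(e^u)$ with $e^u\in\MM$. By Lemmas \ref{lem:pot} and \ref{lem:reg}, $Q_s:=u$ is a smooth even solution with $Q_s(0)=0$. It is strictly decreasing in $|x|$ by Proposition \ref{prop:sym}.

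\step{Uniqueness} Let $u$ be a solution with $e^u\in L^{p_*}_{\loc}$. By Lemma \ref{lem:reg}, Proposition \ref{prop:sym} and \eqref{eq:sym}, we may assume that $u$ is smooth, even and decreasing in $|x|$, with $u(0)=0$. Put
$$w=u-Q_s,\qquad V=\int_0^1e^{\tau u+(1-\tau)Q_s}\,d\tau.$$
Then $Vw=e^u-e^{Q_s}$. Propositions \ref{prop:stress} and \ref{prop:sym} show that Lemma \ref{lem:uniq} applies, and so $u=Q_s$.

\step{Asymptotics} The numbers $m_j=2^{2sj}e^{Q_s(2^j)}$, $j\in\mathbb Z$, are bounded. By monotonicity it suffices to bound them from below for $j\ge0$. We split the integral in $Q_s=\GG(e^{Q_s})$ into the shells $2^i\le|y|<2^{i+1}$, on which $e^{Q_s}\le2^{-2si}m_i$. This gives
$$0\le\delta_j:=Q_s(2^j)-Q_s(2^{j+1})\le C\sum_{i\in\mathbb Z}2^{-(1-2s)|i-j|}m_i.$$
Hence $\log(m_{j+1}/m_j)=2s\log2-\delta_j$ is bounded in absolute value by some $C_1$. It follows that $m_i\le\min\{C,m_je^{C_1|i-j|}\}$. Inserting this in the sum, we find an $\eps>0$ such that $m_j\le\eps$ implies $\delta_j\le2s\log2$, that is, $m_{j+1}\ge m_j$. By induction, $m_j\ge\min\{m_0,\eps e^{-C_1}\}$ for all $j\ge0$. \qed

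\section{Generic Singular Solutions}

Again let $s\in(0,\frac12)$. Put $\eta(x)=(1+x^2)^{-1}$. For $u\in\Sup$, consider the nonnegative measure $\mu_u=\Ds u-e^u$ and the defect
$$\DD(u):=\int\eta\,d\mu_u=\int u\,\Ds\eta\,dx-\int\eta e^u\,dx.$$
By Lemma \ref{lem:test}, the equality holds and all terms are finite. By Fatou's lemma, $\DD$ is upper semicontinuous on $\Sup$. Its zeros are exactly the solutions of \eqref{eq:G}.

Let $H(x)=(1+x^2)^{s-1/2}\le1$. By \eqref{eq:PG}, $\Ds H=c_s^{-1}P^s_1$. Let $\Sup_0$ be the set of smooth $u\in\Sup$ such that $\mu_u\ge c(1+|x|)^{-1-2s}$ for some $c>0$. This set is dense in $\Sup$. Indeed, mollification preserves $\Sup$ by Jensen's inequality, and we may then add $\eps(H-1)$.

\subsection{Adding Spikes}

\begin{lem}\label{lem:spike}
There is $\gamma_0=\gamma_0(s)\in(0,1)$ with the following property. Let $u\in\Sup_0$ and let $I$ be a bounded open interval. For small $\ell>0$ there are functions $w=w^{(\ell)}\in C_c^\infty(\R)$ with $u+w\in\Sup$ such that, as $\ell\to0$,
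$$\|w\|_{L^1}\to0,\qquad\sup_Iw\to\infty,\qquad\limsup\DD(u+w)\le(1-\gamma_0)\DD(u).$$
\end{lem}

\begin{proof}
In this proof, $C$ and $c$ depend only on $s$.

\step{Step 1} Fix a smooth, concave, nondecreasing $\beta:[0,1]\to[0,1]$ with $\beta(\tau)=4\tau$ for $\tau\le\frac18$ and $\beta(\tau)=1$ for $\tau\ge\frac12$. Let $h=\beta(H)$. Then $h=1$ on $[-1,1]$, $h(y)\le4|y|^{2s-1}$ for all $y$, and $h=4H\le\frac12$ outside some interval $[-Y,Y]$. As $\beta$ is concave and not affine, the singular integral formula for $\Ds$ gives
$$k:=\Ds h>\beta'(H)\,\Ds H\ge0.$$
Since $k$ is continuous and $\beta'(H)=4$ outside $[-Y,Y]$, we have $k\ge c(1+|y|)^{-1-2s}$. Put $\theta=\frac12\min_{[-Y,Y]}k$ and $q=2/(1-2s)$. For all large $L$ it follows that
\begin{equation}\label{eq:profile}
2\theta e^{-L(1-h(y))}\le k(y)\ \text{ if }|y|\le L^q,\qquad Lh(y)\le4/L\ \text{ if }|y|\ge L^q.
\end{equation}

\step{Step 2} Let $f=\mu_u$, a positive continuous function. Choose $R\ge1$ with $I\subset(-R,R)$ and $\int_{-R}^R\eta f\ge\frac12\DD(u)$. Let $x_j$ run through $\ell\mathbb Z\cap[-R,R]$ and set $m_j=\gamma\ell f(x_j)$, with $\gamma=\gamma(s)>0$ to be fixed below. Define $L_j$ and $r_j$ by
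\begin{equation}\label{eq:param}
L_jr_j^{1-2s}=m_j,\qquad e^{u(x_j)+L_j}=\theta L_jr_j^{-2s}.
\end{equation}
After eliminating $r_j$, this reads $e^{L_j}L_j^{-1/(1-2s)}=\theta e^{-u(x_j)}m_j^{-2s/(1-2s)}$, and we take the largest root. As $\ell\to0$, we have $L_j\to\infty$ and $r_j\le m_j^{1/(1-2s)}=o(\ell)$, uniformly in $j$.

Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Put
$$v_j(x)=L_jh\Big(\frac{x-x_j}{r_j}\Big),\qquad w_j(x)=\chi\Big(\frac{x-x_j}\ell\Big)v_j(x),\qquad w=\sum_jw_j.$$
The $w_j$ have disjoint supports. From $0\le v_j\le4m_j|x-x_j|^{2s-1}$ we get $\|w_j\|_{L^1}\le Cm_j\ell^{2s}$, so $\|w\|_{L^1}\to0$. Also $w(x_j)=L_j$, so $\sup_Iw\to\infty$.

\step{Step 3} For small $\ell$,
$$(v_j-w_j)(x_j+\ell y)=4m_j\ell^{2s-1}(1-\chi(y))\big(y^2+r_j^2/\ell^2\big)^{s-\frac12},$$
and therefore $|\Ds(v_j-w_j)|\le Cm_j/\ell$. For $|x-x_j|\ge\ell$ we use instead $|\Ds w_j(x)|\le C\|w_j\|_{L^1}|x-x_j|^{-1-2s}$. With $g=\sum_j\one_{\{|x-x_j|\le\ell\}}\Ds v_j$, a sum of nonnegative terms, we obtain
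$$\Ds w\ge g-C\gamma\Sigma,\qquad\Sigma(x)=\sum_jf(x_j)\Big(1+\frac{|x-x_j|}\ell\Big)^{-1-2s}.$$
As $\ell\to0$, uniform continuity gives $\Sigma\le Cf+o(1)$ on $[-2R,2R]$, while $\Sigma\le o(1)|x|^{-1-2s}$ outside this interval. Since $u\in\Sup_0$, we get $\Sigma\le Cf$ on $\R$ for small $\ell$. So we can fix $\gamma=\gamma(s)<1/\theta$ such that
\begin{equation}\label{eq:gain}
\Ds(u+w)\ge e^u+\tfrac12f+g.
\end{equation}

\step{Step 4} Let $\ell$ be small, $x\in\operatorname{supp}w_j$ and $y=(x-x_j)/r_j$. If $|y|\le L_j^q$, then \eqref{eq:param} and \eqref{eq:profile} give
$$e^{u(x)+w(x)}\le2e^{u(x_j)+L_jh(y)}\le L_jr_j^{-2s}k(y)\le g(x).$$
If $|y|\ge L_j^q$, then $w(x)\le4/L_j$, so $e^{u+w}\le e^u+\frac12f$ at $x$. In view of \eqref{eq:gain}, this proves $u+w\in\Sup$.

Finally, $w\ge0$ everywhere and $w=L_j$ on $[x_j-r_j,x_j+r_j]$. By \eqref{eq:param},
$$\int\eta(e^{u+w}-e^u)\,dx\ge(2\theta-o(1))\sum_j\eta(x_j)m_j\to2\theta\gamma\int_{-R}^R\eta f\,dx\ge\theta\gamma\DD(u).$$
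Since $\int w\,\Ds\eta\to0$, the lemma holds with $\gamma_0=\theta\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}
Let $O\subset\Sup$ be open and nonempty, and put $m=\inf_O\DD$. For $\delta>0$, the set $O\cap\{\DD<m+\delta\}$ is open and nonempty, so it meets $\Sup_0$. Lemma \ref{lem:spike} yields $m\le(1-\gamma_0)(m+\delta)$, and hence $m=0$. Thus the open sets $\{\DD<1/n\}$, $n\in\mathbb N$, are dense in $\Sup$.

For each interval $I$ with rational endpoints, the sets $\{u\in\Sup:\operatorname{ess\,sup}_Iu>n\}$ are open, and they are dense by Lemma \ref{lem:spike}. The intersection of all these countably many open sets is the set described in the theorem. It is dense by Baire's theorem. \qed

\section{Morse Index and Nondegeneracy}

In this section $u=Q_s$ and $\rho=e^u$.

\subsection{Proof of Theorem \ref{thm:lin}(i)}
By \cite[Section 3]{LL}, we have $\rho\le Ce^{-c|x|^{2s-1}}$, and $u-G*\rho$ is constant. Hence $-u''=(-\Delta)^{1-s}\rho$. The singular integral kernel of $(-\Delta)^{1-s}$ is $G''(x)=(2-2s)d_s|x|^{2s-3}$.

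Define $\sigma[\rho]$ by \eqref{eq:defs}. Its derivative is $\rho\,(G'*\rho)=\rho'$, and it vanishes at infinity, so $\sigma[\rho]=\rho$. For $\xi\in C_c^\infty(\R)$, expanding the squares gives
\begin{align*}
\int\frac{|(\rho\xi)'|^2}\rho&=\int\rho|\xi'|^2-\int\rho u''\xi^2,\\
\|(-\Delta)^{\frac{1-s}2}(\rho\xi)\|_{L^2}^2&=(2-2s)d_s\iint_{x<y}\frac{(\xi(y)-\xi(x))^2}{(y-x)^{3-2s}}\rho(x)\rho(y)\,dx\,dy-\int\rho u''\xi^2.
\end{align*}
Since $(\xi(y)-\xi(x))^2\le(y-x)\int_x^y|\xi'|^2$, the term with the double integral is at most $(2-2s)\int\sigma[\rho]|\xi'|^2\le\int\rho|\xi'|^2$. So the second line is bounded by the first.

Let $\phi\in C_c^\infty(\R)$ with $\int\rho\phi=0$. Then $\rho\phi=(\rho\xi)'$ for some $\xi\in C_c^\infty(\R)$, and
$$\int\rho\phi^2=\int\phi\,(\rho\xi)'\le\|(-\Delta)^{\frac s2}\phi\|_{L^2}\|(-\Delta)^{\frac{1-s}2}(\rho\xi)\|_{L^2}\le\|(-\Delta)^{\frac s2}\phi\|_{L^2}\Big(\int\rho\phi^2\Big)^{\frac12}.$$
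Thus $\LL\ge0$ on a hyperplane, and the index is at most one. On the other hand, if $\phi(0)=1$ and $\phi_R=\phi(\cdot/R)$, then $\langle\phi_R,\LL\phi_R\rangle\to-\int\rho<0$ as $R\to\infty$, because $s>\frac12$. \qed

\subsection{Proof of Theorem \ref{thm:lin}(ii)}
By Theorem \ref{thm:main}, the solutions $u(Rx)+2s\log R$, $R\ge1$, are bounded in $L_s$ and in $L^\infty(\frac12,2)$. By (F1), their derivatives at $x=1$ are bounded. So $u'$ and $Z=xu'+2s$ are bounded functions, and differentiating \eqref{eq:sym} shows that they lie in the kernel of $\LL$.

Conversely, let $\psi\in L^\infty$ solve $\LL\psi=0$. By (F1), (F2) and Lemma \ref{lem:pot}, $\psi$ is smooth and $\psi=\psi(0)+\GG(\rho\psi)$. As in \cite{LL}, we treat even and odd $\psi$ separately.

\step{Even Case} Lemma \ref{lem:uniq} with $V=\rho$ shows that $\psi-\frac{\psi(0)}{2s}Z\equiv0$.

\step{Odd Case} On $(0,\infty)$ we have $\psi=\mathcal A\psi$, where
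$$\mathcal A\psi(x)=\int_0^\infty\big(G(x-y)-G(x+y)\big)\rho(y)\psi(y)\,dy.$$
The kernel in brackets is symmetric and strictly positive. The function $h=-u'>0$ also satisfies $h=\mathcal Ah$, and $\rho h=-\rho'$ is integrable. After subtracting a multiple of $h$, we may assume $\int_0^\infty\rho h\psi=0$. Now $|\psi|\le\mathcal A|\psi|$, while Tonelli's theorem gives
$$\int_0^\infty\rho h\,\mathcal A|\psi|\,dx=\int_0^\infty\rho h|\psi|\,dx<\infty.$$
Thus $|\mathcal A\psi|=\mathcal A|\psi|$ almost everywhere, so $\psi$ does not change sign on $(0,\infty)$. The orthogonality condition forces $\psi\equiv0$. \qed

\appendix

\section{A Phragm\'en--Lindel\"of Principle}

\begin{lem}\label{lem:PL}
Let $b\in(-1,1)$ and let $f\in C(\overline\HH)\cap C^2(\HH)$ satisfy
$$t\Delta f+b|\nabla f|\ge0\ \text{ in }\HH,\qquad f(\cdot,0)\le0.$$
Suppose that $f(x,t)\le\eps(R)R^{1-b}(R/t)^4$ for $R\ge1$, $|x|\le R$ and $0<t\le R$, where $0\le\eps(R)\to0$ as $R\to\infty$. Then $f\le0$ in $\HH$.
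\end{lem}

\begin{proof}
Write $z=x+it$ and $D_r(x_0)=\{z\in\HH:|z-x_0|<r\}$. Constants depend only on $b$.

\step{Step 1} We claim that
\begin{equation}\label{eq:barrier}
f(z)\le C(t/r)^{1-b}\sup_{D_r(x_0)}f_+\qquad\text{for }z\in D_{r/2}(x_0).
\end{equation}
By translation and scaling we may take $x_0=0$ and $r=1$. The function $\vartheta(z)=\arg\frac{1+z}{1-z}$ is harmonic in $D_1(0)$. It equals $0$ on the diameter and $\pi/2$ on the arc, and
$$t|\nabla\vartheta|=\frac{2t}{|1-z^2|}=\sin\vartheta.$$
Let $g(\vartheta)=c\int_0^\vartheta(\tan\frac\tau2)^{-b}\,d\tau$, with $c$ chosen so that $g(\pi/2)=1$. Then $g''\sin\vartheta+bg'=0$. Hence $h=g(\vartheta)$ solves $t\Delta h+b|\nabla h|=0$, and $0\le h\le Ct^{1-b}$ in $D_{1/2}(0)$.

The function $v=f-h\sup_{D_1(0)}f_+$ satisfies $t\Delta v+|\nabla v|\ge0$. This is a linear elliptic inequality with a locally bounded drift. Moreover, $\limsup v\le0$ at every point of $\partial D_1(0)$; at the corners $\pm1$ this holds because $f(\pm1)\le0$ and $h\ge0$. The strong maximum principle gives $v\le0$, which proves \eqref{eq:barrier}.

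\step{Step 2} Let $\Lambda$ be the maximum of $(R-|z|)^4f_+(z)$ on the closure of $D_R(0)$. Suppose that $\Lambda>0$, let $z_0=x_0+it_0$ be a maximum point, and put $\delta=R-|z_0|$. Then $f_+\le16f(z_0)$ on $D_{\delta/2}(x_0)$. If $t_0<\delta/4$, then \eqref{eq:barrier} gives $f(z_0)\le C(t_0/\delta)^{1-b}f(z_0)$. So $t_0\ge c\delta$ in any case, and the growth assumption yields $\Lambda\le C\eps(R)R^{5-b}$. Consequently,
$$\sup_{D_{R/2}(0)}f_+\le C\eps(R)R^{1-b}.$$
A second application of \eqref{eq:barrier} gives $f(z)\le C\eps(R)t^{1-b}$ for $|z|<R/4$. It remains to let $R\to\infty$.
\end{proof}

\end{document}
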